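\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage{amssymb,amsmath,amsthm,enumitem,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\setenumerate[1]{label=(\roman*),ref=(\roman*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{dfs}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\sets}{\mathbf{Sets}}
\newcommand{\Mod}{\T\text{-}\mathbf{Mod}(\sets)}
\newcommand{\class}[1]{\llbracket\,#1\,\rrbracket}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
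\newcommand{\spec}[2]{\langle #1\le #2\rangle}

\title{On topological groupoids, open or not, that represent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wrigley showed that a groupoid can be made into an open topological groupoid representing a geometric theory exactly when it is a conservative groupoid of models that eliminates parameters for some indexing. We give the classification without the hypothesis of openness, and for categories as well as groupoids. Elimination of parameters must be weakened, and a new condition, the absence of monodromy, must be added. No finitely checkable condition can take its place: whether a finite groupoid can be made to represent the theory of flat functors on a finite category is decidable for open topologies, and undecidable for arbitrary ones. We also show that conservativity alone suffices once the connected components are large, with bounds that are optimal for the theory of objects.
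\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Representing theories with groupoids.}
A topological groupoid $\X$ \emph{represents} a geometric theory $\T$ if its topos $\Sh(\X)$ of equivariant sheaves is equivalent to the classifying topos $\E_\T$. By Butz and Moerdijk \cite{BM}, such a groupoid exists exactly when $\T$ has enough set-based models. Wrigley \cite[Theorem 3.8]{W} determined which groupoids occur, provided that the source and target maps are required to be open. They are those admitting a functor to the models of $\T$ that is conservative and, for some indexing of the models, eliminates parameters.

This leaves two questions. The first is what happens without openness. Groupoids that are not open are common: the kernel pair of a quotient map is open only when the map itself is open. The second is when a suitable indexing exists.

\paragraph{Our contribution.}
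We answer the first question in full, and the second for groupoids with large components.
\begin{enumerate}[label=(\Alph*)]
\item A small category can be given topologies with which it represents $\T$ if and only if, for some functor to the models of $\T$ and some indexing, it is conservative, \emph{weakly eliminates parameters} and \emph{has no monodromy} (Theorem~\ref{thm:main}). The same conditions decide whether a given model over a given topological category is universal (Theorem~\ref{thm:given}). The proof rests on explicit generators for the sheaves on an arbitrary topological category. For open groupoids it returns Wrigley's theorem.

\item One might hope that the word `open' could simply be deleted from Wrigley's theorem, or at least that the first two conditions in (A) would suffice. Both hopes are false. A groupoid with three arrows refutes the first (Example~\ref{ex:three}). As for the second, it is undecidable whether a finite groupoid can be topologised so as to represent a given finitely axiomatised coherent theory, even a theory of flat functors on a finite category. For these theories the question about open topologies is decidable (Corollary~\ref{cor:undec}).

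\item If each model has enough isomorphic copies in the groupoid, then an indexing that eliminates parameters always exists, however few automorphisms the groupoid contains (Theorem~\ref{thm:roomy}). For countable models, infinitely many copies are enough. Our bounds are necessary as well as sufficient for the theory of objects.
\end{enumerate}
The monodromy condition is infinitary, and (B) shows that it has no replacement that is decidable on finite data. We do not obtain a criterion free of indexings for general groupoids with small components.

\paragraph{Review of the previous literature.}
Indexed models and their logical topologies come from \cite{BM,AF,F}, and elimination of parameters from \cite{W}, which extends Caramello's theorem for groups \cite{Ca}. The sequel \cite{W2} also works with open groupoids. Moerdijk \cite{Mo} gave a site for the sheaves on an open groupoid, and Rogers \cite{Ro} treated topological monoids, which are automatically open. Our generators take over the role of these sites when openness fails. They are built from chains of almost composable arrows, an idea modelled on pseudo-orbits in dynamics and on the chain homotopies of \cite{BP}.

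Two other lines of work are close to (A). Janelidze and Sobral \cite{JS} characterised the effective \'etale-descent morphisms of finite spaces by means of a category of zigzags. This is the case of finite kernel pairs, and Lemma~\ref{lem:finite} below is a version of their construction. More recently, Saadia \cite{Sa} gave a sufficient condition for effective descent of virtual ultracategories, and Saadia and Yuksel \cite{SY} studied geometric morphisms from the sheaves on a bounded virtual ultracategory to a topos with enough points. They characterise the surjective and the subhyperconnected ones, which correspond to our first two conditions. For localic ones they give a condition, faithfulness, that is sufficient but not necessary. For topological categories, our third condition is both.

The closest result to (C) is in \cite[\S 8.4]{W}, where the groupoid must contain all isomorphisms between its models and be closed under finite reindexing.

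\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
& Conditions besides conservativity & Reference\\
\midrule
\emph{Open groupoids} & elimination of parameters & \cite{W}\\
\emph{All groupoids and categories} & weak elimination, no monodromy & Theorem~\ref{thm:main}\\
\emph{Groupoids with large components} & none & Theorem~\ref{thm:roomy}\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Overview.}
\begin{enumerate}[label=(\arabic*)]
\item Section~\ref{sec:prelim} fixes notation for universal models, sheaves and indexings.
\item Section~\ref{sec:statement} defines the new conditions and states the classification.
\item Section~\ref{sec:chains} constructs the generators, and Section~\ref{sec:proof} completes the proof.
\item Section~\ref{sec:appl} applies the classification to open groupoids, to descent, and to groupoids with large components.
\item Section~\ref{sec:undec} works out a family of finite examples and deduces undecidability.
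\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Toposes are Grothendieck toposes, and formulae are geometric. The theory $\T$ may have any set of sorts. We assume the axiom of choice.

\subsection{Universal models}

A $\T$-model in a topos $\mathcal F$ is \emph{universal} if its classifying morphism $\mathcal F\to\E_\T$ is an equivalence. We write $\class{\vec v:\phi}$ for the interpretation of a formula $\phi$ in context $\vec v$. The following criterion is standard (cf.\ \cite[\S 2.1]{TST}).

\begin{lem}\label{lem:universal}
A $\T$-model $\M$ in $\mathcal F$ is universal if and only if:
\begin{enumerate}[label=(\alph*)]
\item every geometric sequent valid in $\M$ is provable in $\T$;
\item every subobject of each $\class{\vec v:\top}$ has the form $\class{\vec v:\phi}$;
\item the subobjects of the objects $\class{\vec v:\top}$ generate $\mathcal F$.
\end{enumerate}
\end{lem}
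\begin{proof}
The conditions are necessary by the construction of $\E_\T$ from the syntactic site $(\mathcal C_\T,J_\T)$ \cite[\S D3.1]{El}. Assume them, and consider the functor $\mathcal C_\T\to\mathcal F$ that interprets formulae in $\M$. By (b), the graph of an arrow between two objects of its image is defined by a formula. By (a), this formula is provably functional and unique up to provable equivalence. So the functor is full and faithful. By (a) again, a family is $J_\T$-covering exactly when its image is jointly epimorphic. The image generates $\mathcal F$ by (b) and (c). The Comparison Lemma now gives an equivalence $\E_\T\simeq\mathcal F$ taking the universal model to $\M$.
\end{proof}

\subsection{Equivariant sheaves}

A \emph{topological category} $\X=(X_1\rightrightarrows X_0)$ is a category internal to topological spaces, with source and target maps $s,t$. In a \emph{topological groupoid}, inversion is continuous as well. A topological groupoid is \emph{open} if $t$ is an open map.

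A \emph{sheaf} on $\X$ is a local homeomorphism $Y\to X_0$ with a continuous action, under which an arrow $\alpha$ sends $y\in Y_{s\alpha}$ to $\alpha\cdot y\in Y_{t\alpha}$. Sheaves and continuous equivariant maps over $X_0$ form a topos $\Sh(\X)$, in which colimits and finite limits are computed stalkwise \cite[\S II.3]{Mo2}. The subobjects of a sheaf are its open subsets that are \emph{stable}, i.e.\ closed under the action.

A \emph{local section} is a continuous section defined on an open set. We use three elementary facts.
\begin{enumerate}[label=(S\arabic*)]
\item Two local sections agree on an open set. Conversely, suppose a set $Y$ over $X_0$ is covered by partial sections with open domains, any two of which agree on an open set. Then they are local sections for a unique topology making $Y\to X_0$ a local homeomorphism.
\item A map over $X_0$ that takes a covering family of local sections to local sections is continuous. Every continuous map between local homeomorphisms over $X_0$ is open.
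\item An action is continuous if and only if, for all local sections $\rho,\rho'$, the set
\[
\class{\rho\mapsto\rho'}=\{\alpha\in X_1\mid \alpha\cdot\rho(s\alpha)=\rho'(t\alpha)\}
\]
is open. It is enough that, for each $\rho$ in a covering family and each $\alpha$ with $s\alpha$ in the domain of $\rho$, some $\class{\rho\mapsto\rho'}$ is a neighbourhood of $\alpha$.
\end{enumerate}

\paragraph{Finite topological categories.}
In a finite space, write $x\le y$ if every open set containing $x$ contains $y$. Topologies then correspond to preorders, and continuous maps to monotone ones. For a finite topological category $\X$, let $C(\X)$ be the category with objects $X_0$ that is generated by the arrows of $\X$ and by symbols $\spec xy\colon x\to y$ for $x\le y$. Its relations are those of the category $\X$, those of the preorder $X_0$, and the \emph{squares}
\[
\spec{t\alpha}{t\alpha'}\circ\alpha=\alpha'\circ\spec{s\alpha}{s\alpha'}\qquad\text{for }\alpha\le\alpha'\text{ in }X_1.
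\]

\begin{lem}\label{lem:finite}
For finite $\X$ we have $\Sh(\X)\simeq\sets^{C(\X)}$.
\end{lem}
\begin{proof}
A local homeomorphism over $X_0$ is the same as a functor $(X_0,\le)\to\sets$: the symbol $\spec xy$ sends $\rho(x)$ to $\rho(y)$ for every local section $\rho$ defined at $x$. By (S3), an action is continuous exactly when all the sets $\class{\rho\mapsto\rho'}$ are upward closed. This says that the squares commute.
\end{proof}

\subsection{Indexings}\label{sec:index}

We recall the terminology of \cite[\S 3]{W}. Let $\X$ be a small category and $p\colon\X\to\Mod$ a functor. Write $M_x$ for $p(x)$, and $\alpha(\vec a)$ for $p(\alpha)(\vec a)$.

An \emph{indexing} is a set $\K$ of sorted \emph{parameters} together with, for each object $x$, a sort-preserving partial surjection $m\mapsto m^x$ from $\K$ onto $M_x$. It is attached to the objects of $\X$, which matters if $p$ is not injective. A \emph{definable with parameters} is a set
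\[
\class{\vec v,\vec m:\psi}=\{(\vec a,x)\mid \vec m^x\text{ is defined and }M_x\vDash\psi(\vec a,\vec m^x)\}.
\]
It is \emph{definable without parameters} if $\vec m$ is empty. If $\vec v$ is empty, we regard it as a subset $\class{\vec m:\psi}$ of $X_0$. The \emph{orbit} of a subset of $\class{\vec v:\top}$ is its closure under the arrows of $\X$.

The pair $(\X,p)$ is \emph{conservative} if $\T$ proves every geometric sequent that holds in all the $M_x$. It \emph{eliminates parameters} if the orbit of each definable with parameters is definable without parameters.

Topologies making $\X$ a topological category are \emph{compatible} with the indexing if all the sets
\[
\class{\vec m:\psi}\subseteq X_0,\qquad
\class{m\mapsto m'}=\{\alpha\mid\alpha(m^{s\alpha})=m'^{\,t\alpha}\}\subseteq X_1
\]
are open. By (S1)--(S3), the sets $\class{\vec v:\phi}$ then form a $\T$-model $\M$ in $\Sh(\X)$, with stalks $M_x$ and with the parameters as local sections. Every $\T$-model over a topological category arises in this way: take its stalks, and let $\K$ consist of all local sections of its sorts.

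The coarsest compatible topologies are the \emph{logical topologies} \cite{AF,F,W}. On $X_0$, the sets $\class{\vec m:\psi}$ form a basis. On $X_1$, a subbasis consists of their preimages under $s$ and $t$ together with the sets $\class{m\mapsto m'}$. These topologies do make $\X$ a topological category. Indeed, the identity map pulls $\class{m\mapsto m'}$ back to the set where $m=m'$, and composition pulls $\class{m\mapsto m''}$ back to the union over $m'$ of the composable pairs in $\class{m\mapsto m'}\times\class{m'\mapsto m''}$. If $\X$ is a groupoid, inversion exchanges $\class{m\mapsto m'}$ and $\class{m'\mapsto m}$, so it is continuous too. For the logical topologies, the open subsets of $\class{\vec v:\top}$ are the unions of definables with parameters.

\section{The classification theorem}\label{sec:statement}

\subsection{Chains}

Let $\X$ be a topological category and fix an object $x$. A \emph{word} is a finite sequence $c=\alpha_1\cdots\alpha_n$ of arrows, which need not be composable. Juxtaposition of arrows in a word denotes concatenation, and $\circ$ denotes composition. The \emph{target} $tc$ is $t\alpha_n$, or $x$ if $c$ is the empty word $\emptyset$.

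\begin{dfs}\label{df:gauge}\leavevmode
\begin{enumerate}
\item A \emph{gauge} $\Gamma$ at $x$ assigns to each word $c$ an open neighbourhood $U_c$ of $tc$ in $X_0$, and to each non-empty word $c\alpha$ an open neighbourhood $V_{c\alpha}$ of $\alpha$ in $X_1$. Another gauge \emph{refines} $\Gamma$ if each of its neighbourhoods is contained in the corresponding one of $\Gamma$.
\item A word $\alpha_1\cdots\alpha_n$ is a \emph{$\Gamma$-chain} if $s\alpha_i\in U_{\alpha_1\cdots\alpha_{i-1}}$ for all $i$.
\item \emph{$\Gamma$-homotopy} is the least equivalence relation $\sim_\Gamma$ on non-empty $\Gamma$-chains that obeys the following rules whenever both sides of the conclusion are $\Gamma$-chains:
\begin{enumerate}[label=(H\arabic*)]
\item if $\alpha'\in V_{c\alpha}$ and $t\alpha'=s\beta$, then $c\,\alpha\,\beta\sim_\Gamma c\,(\beta\circ\alpha')$, where $c$ may be empty;
\item if $c\sim_\Gamma c'$, then $c\beta\sim_\Gamma c'\beta$.
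\end{enumerate}
\end{enumerate}
\end{dfs}

Thus a chain alternately jumps to a nearby object and follows an arrow. Rule (H1) removes a jump by perturbing the arrow before it. Homotopic chains have the same target. If $\Delta$ refines $\Gamma$, then $\Delta$-chains are $\Gamma$-chains and $\Delta$-homotopic chains are $\Gamma$-homotopic. Any two gauges at $x$ have a common refinement.

\subsection{Statement of the classification theorem}

Let $(\X,p)$ be indexed and carry compatible topologies. For each object $u$ and each $a\in M_u$, fix a parameter $\name a$ whose value at $u$ is $a$. These names let us carry a tuple across a jump.

\begin{df}\label{df:transport}
The \emph{transport} $c_*\vec a\in\class{\vec v:\top}$ of a tuple $\vec a\in M_x$ along a word $c$ is defined recursively. Put $\emptyset_*\vec a=(\vec a,x)$. If $c_*\vec a=(\vec b,tc)$ and the parameters $\vec m=\name{\vec b}$ are defined at $s\alpha$, put $(c\alpha)_*\vec a=(\alpha(\vec m^{s\alpha}),t\alpha)$. Otherwise $(c\alpha)_*\vec a$ is undefined.
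\end{df}

\begin{dfs}\leavevmode
\begin{enumerate}
\item The pair $(\X,p)$ \emph{weakly eliminates parameters} if every stable open subset of each $\class{\vec v:\top}$ is definable without parameters.
\item It \emph{has no monodromy} if, for each object $x$ and each gauge $\Gamma$ at $x$, there are a tuple $\vec a\in M_x$ and a refinement $\Delta$ of $\Gamma$ such that, for all non-empty $\Delta$-chains $c,c'$ along which the transport of $\vec a$ is defined,
\[
c_*\vec a=c'_*\vec a\quad\Longrightarrow\quad c\sim_\Gamma c'.
\]
\end{enumerate}
\end{dfs}

In words, a sufficiently fine chain is determined up to homotopy by where it sends one finite tuple. The choice of names plays no role, by Proposition~\ref{prop:localic} below.

\begin{rem}
For the logical topologies, both conditions concern only formulae with parameters. The first says that a stable union of definables with parameters is definable without parameters. In the second it is enough to consider gauges made of basic opens, because the requirement for a refinement of $\Gamma$ implies the requirement for $\Gamma$. Such a gauge answers each word with finitely many formulae with parameters, which the next step has to respect.
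\end{rem}

\begin{thm}[Classification of universal models over a topological category]\label{thm:given}
Let $(\X,p)$ be indexed and carry compatible topologies. The resulting model $\M$ in $\Sh(\X)$ is universal if and only if $(\X,p)$ is conservative, weakly eliminates parameters and has no monodromy.
\end{thm}

\begin{thm}[Classification of representing groupoids and categories]\label{thm:main}
Let $\T$ be a geometric theory and $\X$ a small groupoid (respectively, category). The following are equivalent:
\begin{enumerate}
\item there are topologies making $\X$ a topological groupoid (respectively, category) with $\Sh(\X)\simeq\E_\T$;
\item there are a functor $p\colon\X\to\Mod$ and an indexing such that, with the logical topologies, $(\X,p)$ is conservative, weakly eliminates parameters and has no monodromy.
\end{enumerate}
\end{thm}

\section{Sheaves of chains}\label{sec:chains}

In this section $\X$ is any topological category. For a gauge $\Gamma$ at $x$, let $F_\Gamma$ be the set of homotopy classes $[c]$ of non-empty $\Gamma$-chains, lying over $X_0$ by the target. Its \emph{base point} is $[1_x]$. For each $\Gamma$-chain $c$, possibly empty, define a partial section
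\[
\sigma_c\colon U_c\to F_\Gamma,\qquad \sigma_c(u)=[c\,1_u].
\]

\begin{prop}\label{prop:F}
The set $F_\Gamma$ is a sheaf on $\X$, with action $\beta\cdot[c]=[c\beta]$ and with the $\sigma_c$ as a covering family of local sections.
\end{prop}
\begin{proof}
If $s\beta=tc$, then $c\beta$ is a chain, and its class depends only on $[c]$ and $\beta$ by (H2). Taking $\alpha'=\alpha$ in (H1) gives
\begin{equation}\label{eq:action}
\beta\cdot[c\alpha]=[c\,(\beta\circ\alpha)],
\end{equation}
so we have an action.

Let $c\alpha$ be a chain. For $\alpha'$ in the open neighbourhood $V_{c\alpha}\cap s^{-1}U_c\cap t^{-1}U_{c\alpha}$ of $\alpha$, equation \eqref{eq:action} and rule (H1) give
\begin{equation}\label{eq:key}
\alpha'\cdot\sigma_c(s\alpha')=[c\alpha']=[c\,\alpha\,1_{t\alpha'}]=\sigma_{c\alpha}(t\alpha').
\end{equation}
The case $\alpha'=\alpha$ shows that $[c\alpha]=\sigma_{c\alpha}(t\alpha)$, so the sections cover $F_\Gamma$. The case where $\alpha=1_u$ and $\alpha'$ is a nearby identity shows that $\sigma_c$ and $\sigma_{c1_u}$ agree near $u$.

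Suppose that $\sigma_c(u)=\sigma_{c'}(u)$, that is, $c1_u\sim_\Gamma c'1_u$. By (H2), $\sigma_{c1_u}$ and $\sigma_{c'1_u}$ agree wherever both are defined. Hence $\sigma_c$ and $\sigma_{c'}$ agree near $u$. By (S1), $F_\Gamma\to X_0$ becomes a local homeomorphism. The action is continuous by \eqref{eq:key} and (S3).
\end{proof}

If $\Delta$ refines $\Gamma$, then $[c]\mapsto[c]$ is a morphism $F_\Delta\to F_\Gamma$ by (S2). It preserves base points.

\paragraph{Transport in a sheaf.}
Let $Y$ be a sheaf, and choose a local section $\rho_y$ through each $y\in Y$. For $y\in Y_x$, put
\[
\emptyset_*y=y,\qquad (c\alpha)_*y=\alpha\cdot\rho_{c_*y}(s\alpha),
\]
whenever the right side is defined. Definition~\ref{df:transport} is the case where $Y=\class{\vec v:\top}$ and the sections are given by the names.

\begin{prop}\label{prop:gen}
For each $y\in Y_x$ there is a gauge $\Gamma$ at $x$ such that $c_*y$ is defined for every $\Gamma$-chain $c$, and $[c]\mapsto c_*y$ is a morphism $F_\Gamma\to Y$ sending the base point to $y$. Every refinement of $\Gamma$ has the same property. In particular, the sheaves $F_\Gamma$ generate $\Sh(\X)$.
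\end{prop}
\begin{proof}
If $c_*y$ is defined, let $U_c$ be the domain of $\rho_{c_*y}$. If $(c\alpha)_*y$ is defined, let
\[
V_{c\alpha}=\class{\rho_{c_*y}\mapsto\rho_{(c\alpha)_*y}},
\]
which is an open neighbourhood of $\alpha$ by (S3). In all other cases take the whole space. By induction, transport is defined along every $\Gamma$-chain.

In the situation of (H1),
\[
(c\alpha\beta)_*y=\beta\cdot\rho_{(c\alpha)_*y}(t\alpha')
=\beta\cdot\alpha'\cdot\rho_{c_*y}(s\alpha')=(c\,(\beta\circ\alpha'))_*y.
\]
Also, $(c\beta)_*y$ depends only on $c_*y$ and $\beta$. So the relation $c_*y=c'_*y$ obeys (H1) and (H2), and the map $[c]\mapsto c_*y$ is well defined. It is equivariant and sends $[1_x]$ to $y$. It takes $\sigma_c$ to $\rho_{c_*y}$, so it is continuous. For a refinement $\Delta$, compose with $F_\Delta\to F_\Gamma$.
\end{proof}

\begin{lem}\label{lem:shrink}
Let $W\subseteq F_\Gamma$ be a stable open subset containing the base point. There is a refinement $\Delta$ of $\Gamma$ such that $[c]\in W$ for every non-empty $\Delta$-chain $c$.
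\end{lem}
\begin{proof}
If $c$ is empty, or is a $\Gamma$-chain with $[c]\in W$, replace $U_c$ by $\sigma_c^{-1}(W)$, which is an open neighbourhood of $tc$. Leave the other neighbourhoods unchanged. If $c\alpha$ is a $\Delta$-chain, then by induction on length $\sigma_c(s\alpha)\in W$. Hence $[c\alpha]=\alpha\cdot\sigma_c(s\alpha)\in W$.
\end{proof}

\section{The proof of the classification theorem}\label{sec:proof}

We first identify the topos-theoretic meaning of monodromy. We then show that nothing is lost by passing to logical topologies.

\begin{prop}\label{prop:localic}
Let $(\X,p)$ be indexed and carry compatible topologies. It has no monodromy if and only if the subobjects of the sheaves $\class{\vec v:\top}$ generate $\Sh(\X)$.
\end{prop}
\begin{proof}
Assume that there is no monodromy, and let $y$ be a point of a sheaf $Y$. By Proposition~\ref{prop:gen}, some morphism $g\colon F_\Gamma\to Y$ sends the base point to $y$. Choose $\vec a$ and $\Delta$ as in the definition of monodromy. Refining $\Delta$ preserves the defining property, so we may suppose that transport of $\vec a$ gives a morphism $\theta\colon F_\Delta\to\class{\vec v:\top}$. Let $W$ be its image, a stable open subset.

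By hypothesis, the morphism $r\colon F_\Delta\to F_\Gamma$ is constant on the fibres of $\theta$. As $\theta$ is an open surjection onto $W$, we have $r=h\theta$ for a morphism $h\colon W\to F_\Gamma$. Then $y$ lies in the image of $gh$. So $Y$ is covered by subobjects of the sheaves $\class{\vec v:\top}$.

Conversely, assume that these subobjects generate, and let $\Gamma$ be a gauge at $x$. There are a stable open $W\subseteq\class{\vec v:\top}$, a point $(\vec a,x)\in W$ and a morphism $h\colon W\to F_\Gamma$ sending this point to the base point. Choose a refinement $\Gamma'$ of $\Gamma$ for which transport of $\vec a$ gives a morphism $\theta\colon F_{\Gamma'}\to\class{\vec v:\top}$. Let $r\colon F_{\Gamma'}\to F_\Gamma$ be the canonical morphism. The set
\[
\{w\in\theta^{-1}(W)\mid h\theta(w)=r(w)\}
\]
is stable and open in $F_{\Gamma'}$, and contains the base point. By Lemma~\ref{lem:shrink}, some refinement $\Delta$ of $\Gamma'$ has the classes of all its non-empty chains in this set. For such a chain $c$, its class in $F_\Gamma$ is $h(c_*\vec a)$, which depends only on $c_*\vec a$.
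\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:given}]
A geometric sequent is valid in $\M$ exactly when it holds in every stalk. So conservativity is condition (a) of Lemma~\ref{lem:universal}. Weak elimination of parameters is condition (b). The absence of monodromy is condition (c), by Proposition~\ref{prop:localic}.
\end{proof}

\begin{lem}\label{lem:coarsen}
Let $\M$ be a universal model over a topological category $\X^\tau$, indexed by all local sections of its sorts. Let $\X^\lambda$ be the same category with the logical topologies of this indexing. Then the resulting model $\M^\lambda$ in $\Sh(\X^\lambda)$ is universal.
\end{lem}
\begin{proof}
The identity functor $j\colon\X^\tau\to\X^\lambda$ is continuous. The inverse image functor $j^*$ changes only the topology of a sheaf, so it is faithful. Since $j^*\M^\lambda=\M$ is universal, the composite $\E_\T\to\Sh(\X^\lambda)\to\Sh(\X^\tau)$ of inverse image functors is an equivalence. Hence $j^*$ is essentially surjective, and it suffices to prove that $j^*$ is full.

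Let $h\colon j^*Y\to j^*Y'$ be a morphism and let $y\in Y_x$. Take local sections $\rho$ of $Y$ through $y$, and $\rho'$ of $Y'$ through $h(y)$. The set $O$ on which $h\rho=\rho'$ is $\tau$-open and contains $x$. To prove that $h$ is $\lambda$-continuous at $y$, we show that $O$ is a $\lambda$-neighbourhood of $x$.

Suppose that some parameter is defined at $x$. Its restriction to $O$ is again a parameter. The domain of that restriction is a $\lambda$-open subset of $O$ containing $x$.

Suppose instead that no parameter is defined at $x$. Then the stable sets $\class\phi$, for sentences $\phi$ without parameters that hold in $M_x$, form a basis of $\lambda$-neighbourhoods of $x$. The sets $s^{-1}\class\phi$ form a basis of $\lambda$-neighbourhoods of $1_x$. By (S3) we can choose such a $\phi$ with
\[
s^{-1}\class\phi\subseteq\class{\rho\mapsto\rho}\cap\class{\rho'\mapsto\rho'}.
\]
Thus $\rho$ and $\rho'$ are equivariant on $\class\phi$, and so $O\cap\class\phi$ is stable as well as $\tau$-open. By Lemma~\ref{lem:universal}(b) for $\M$, it is defined by a sentence. It is therefore $\lambda$-open.
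\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, the logical topologies witness (i) by Theorem~\ref{thm:given}. If (i) holds, $\Sh(\X)$ contains a universal model. Let $p$ be its functor of stalks, indexed by all local sections of the sorts. Then (ii) follows from Lemma~\ref{lem:coarsen} and Theorem~\ref{thm:given}.
\end{proof}

\section{Applications}\label{sec:appl}

For a groupoid $\X$, call the pair $(\X,p)$ \emph{representing} if $\X$ can be made a topological groupoid that carries a universal model with stalks $p$. Call it \emph{openly representing} if this topological groupoid can be chosen open.

\subsection{Open groupoids}

In an open groupoid, every jump of a sufficiently fine chain can be removed. This is why monodromy does not appear in \cite{W}.

\begin{prop}\label{prop:open}
If $\X$ is a groupoid that is open for the logical topologies of an indexing, then $(\X,p)$ has no monodromy.
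\end{prop}
\begin{proof}
Let $\Gamma$ be a gauge at $x$. Suppose $1_x\in\class{m\mapsto m'}$, and let $n$ be the name of $m^x=m'^{\,x}$. Then $\class{m\mapsto m'}$ contains every arrow of $\class{n\mapsto n}$ whose source and target satisfy $m=n=m'$. Applying this to finitely many subbasic opens, we find a tuple $\vec a\in M_x$, with names $\vec m$, and an open neighbourhood $U\subseteq U_\emptyset\cap U_{1_x}$ of $x$ on which $\vec m$ is defined, such that
\[
V_{1_x}\supseteq\{\gamma\mid s\gamma,t\gamma\in U\text{ and }\gamma(\vec m^{s\gamma})=\vec m^{t\gamma}\}.
\]
Let $\alpha,\beta$ be arrows with sources in $U$ and $\alpha_*\vec a=\beta_*\vec a$. Both $\beta^{-1}\circ\alpha$ and $1_{s\beta}$ lie in $V_{1_x}$. Two applications of (H1) give $\alpha\sim_\Gamma 1_x\beta\sim_\Gamma\beta$.

Choose a refinement $\Gamma'$ whose neighbourhood for the empty word lies in $U$, and for which transport of $\vec a$ gives a morphism on $F_{\Gamma'}$. The classes of chains of length one form a subset of $F_{\Gamma'}$ that is stable by \eqref{eq:action}. It is open, since by \eqref{eq:key} it contains $\sigma_\alpha(t(N))$ for an open neighbourhood $N$ of each such chain $\alpha$, and $t(N)$ is open. By Lemma~\ref{lem:shrink}, there is a refinement $\Delta$ each of whose non-empty chains is $\Gamma'$-homotopic to a chain of length one. Such a homotopy preserves the transport of $\vec a$, so the previous paragraph completes the proof.
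\end{proof}

\begin{coro}[Wrigley {\cite[Theorem 3.8]{W}}]\label{cor:W}
A pair $(\X,p)$ is openly representing if and only if it is conservative and eliminates parameters for some indexing.
\end{coro}
\begin{proof}
Suppose that the pair is openly representing, and index it by all local sections. The orbit of the image of a local section $\rho$ is the union of the open sets $\rho'(t\class{\rho\mapsto\rho'})$. So orbits of open sets are open, and weak elimination gives elimination of parameters.

Conversely, elimination implies weak elimination for the logical topologies, since a stable union of definables is the union of their orbits. These topologies are open, as in \cite[Lemma 7.3]{W}. Indeed, consider the basic open of arrows that send $\vec m$ to $\vec m'$, have source in a basic open $U$, and have target in a basic open $U'$. Its image under $t$ is $\class{\vec m':\chi}\cap U'$, where $\chi$ defines the orbit of $\{(\vec m^u,u)\mid u\in U\}$. Now apply Proposition~\ref{prop:open} and Theorem~\ref{thm:given}.
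\end{proof}

\begin{ex}[A groupoid that represents a theory, but not openly]\label{ex:three}
Let $\T$ be the coherent theory of a set with exactly two elements, with a relation $\neq$ complementing equality and a unary predicate $R$ that holds of at most one element. Up to isomorphism it has two models, both on $\{0,1\}$: the model $M$ in which $R$ is empty, and the model $N$ in which $R=\{0\}$. Let $\X$ be the groupoid of isomorphisms between them. Its arrows are $1_M$, $1_N$ and the swap $g$ of $M$.

Index both models by $\{0,1\}$. In the logical topologies, the only non-trivial inequalities are $M\le N$ and $1_M\le 1_N$. So $C(\X)$ is generated by $g$ and $\spec MN$ subject only to $g^2=1$. It is therefore the category of all homomorphisms between $M$ and $N$. We check the conditions of Lemma~\ref{lem:universal} in $\sets^{C(\X)}$.
\begin{enumerate}[label=(\alph*)]
\item This holds because coherent theories have enough set-based models.
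\item The homomorphic images of a tuple in a finite model are defined by existentially quantifying the positive diagram of that model. A subobject is a union of such sets.
\item The two representable functors are $\class{v,v':v\neq v'}$ and $\class{v:R(v)}$.
\end{enumerate}
Hence $\X$ represents $\T$.

No open topologies on this groupoid represent $\T$. If some did, Corollary~\ref{cor:W} would give a conservative functor $p$ and an indexing that eliminates parameters. Conservativity forces $p$ to send one object to a copy of $M$ and the other to a copy of $N$. Let $m$ be a parameter defined in the former, and let $\phi$ define the orbit of $\class{v,m:v=m}$. Both bijections $M\to N$ are homomorphisms, so $\phi$ holds of both elements of $N$. But $N$ is rigid and there are no arrows between the two objects, so the orbit contains at most one element of $N$.

The example is as small as possible. A groupoid with at most two arrows is a group or has only identities, and is then open however it is topologised.
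\end{ex}

\subsection{\'Etale descent}

A continuous map $f\colon Z\to B$ is an \emph{effective \'etale-descent morphism} if pullback is an equivalence from $\Sh(B)$ to the sheaves on the kernel pair $Z\times_BZ\rightrightarrows Z$. The finite case was characterised in \cite{JS}. We obtain a criterion for arbitrary spaces.

\begin{coro}
The map $f$ is an effective \'etale-descent morphism if and only if:
\begin{enumerate}
\item $f^{-1}$ is a bijection from the opens of $B$ to the opens of $Z$ that are unions of fibres;
\item each gauge $\Gamma$ on the kernel pair has a refinement $\Delta$ such that any two non-empty $\Delta$-chains with the same target are $\Gamma$-homotopic.
\end{enumerate}
\end{coro}
\begin{proof}
Apply Theorem~\ref{thm:given} to the propositional theory of the frame of opens of $B$, which is classified by $\Sh(B)$. The only tuple is the empty one, and its transport along a chain is the target of that chain.
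\end{proof}

\subsection{Groupoids with large components}

In this subsection $\T$ is single-sorted and $\X$ is a groupoid. Let $\kappa_x$ be the number of objects in the connected component of $x$. Let $\mu_x$ be the number of orbits of the group $\X(x,x)$ on $\coprod_{n}M_x^n$. If $M_x$ is non-empty, then $\aleph_0\le\mu_x\le\max(\aleph_0,|M_x|)$.

\begin{df}
The pair $(\X,p)$ is \emph{roomy} if, whenever $|M_x|\ge2$, we have $\kappa_x\ge\mu_x$ and $2^{\kappa_x}\ge|M_y|$ for every object $y$.
\end{df}

\begin{thm}\label{thm:roomy}\leavevmode
\begin{enumerate}
\item Every roomy pair has an indexing that eliminates parameters. So for roomy pairs, being representing, being openly representing and being conservative are equivalent.
\item For the theory of objects (one sort, no symbols, no axioms), a pair is openly representing if and only if it is conservative and roomy.
\end{enumerate}
\end{thm}
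\begin{proof}
(i) Let $\lambda=\max(\aleph_0,\sup_y|M_y|)$ and take $\K=\lambda$. We construct an indexing with the following property.
\begin{itemize}
\item[($*$)] For every tuple $\vec m$ of distinct parameters, every object $x$ and every $\vec b\in M_x$ of the same length as $\vec m$, there is an arrow $\alpha\colon u\to x$ with $\alpha(\vec m^u)=\vec b$.
\end{itemize}
Given ($*$), the orbit of $\class{\vec v,\vec m:\psi}$ is $\class{\vec v:\exists\vec w\,\psi}$ whenever the entries of $\vec m$ are distinct. Repeated entries can be absorbed into $\psi$, so parameters are eliminated. The second assertion then follows from Corollary~\ref{cor:W} and Theorem~\ref{thm:given}.

We treat each component separately. If its models are empty, there is nothing to do. If they are singletons, let every parameter denote the unique element. Otherwise, fix an object $x$ in the component and put $\kappa=\min(\kappa_x,\lambda)$. Then $\mu_x\le\kappa\le\lambda\le2^\kappa$. Choose $B\subseteq M_x$ of size at most $\kappa$ such that every orbit of tuples has a representative with entries in $B$.

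The Hewitt--Marczewski--Pondiczery theorem \cite[Theorem 2.3.15]{En} states that, for infinite $\kappa$, a product of at most $2^\kappa$ spaces of density at most $\kappa$ has density at most $\kappa$. Apply it to $B^{\K}$ with $B$ discrete. List a dense subset as $(d_i)_{i<\kappa}$, repeating each member infinitely often.

Partition $\K$ into sets $\K_i$, for $i<\kappa$, each of size $\lambda$. Let $e_i\colon\K\to M_x$ agree with $d_i$ outside $\K_i$ and map $\K_i$ onto $M_x$. Choose distinct objects $x_i$ in the component and arrows $\alpha_i\colon x\to x_i$. Index $M_{x_i}$ by $m\mapsto\alpha_i(e_i(m))$, and index any remaining objects of the component arbitrarily.

Let $\vec m$ have distinct entries and let $\vec b$ have entries in $B$. Infinitely many $i$ satisfy $d_i(\vec m)=\vec b$, while only finitely many $\K_i$ meet $\vec m$. So $e_i(\vec m)=\vec b$ for some $i$, and $\alpha_i^{-1}$ is the arrow required by ($*$). Every tuple in the component is the image of such a $\vec b$ under an arrow. This proves ($*$).

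(ii) Sufficiency is (i). For necessity, Corollary~\ref{cor:W} gives conservativity and an indexing that eliminates parameters. For each $n$, some model has at least $n$ elements, since $\top\vdash\bigvee_{i<j\le n}v_i=v_j$ is not provable.

Suppose that $\vec m$ denotes $n$ distinct elements of some $M_y$. The formula defining the orbit of $\class{\vec v,\vec m:\vec v=\vec m}$ holds of these elements, and is preserved by all functions between sets. It therefore holds of every $n$-tuple of every model. So ($*$) holds for this $\vec m$.

Fix $x$ with $|M_x|\ge2$. In ($*$), the tuples $\vec b$ arising from one object $u$ form a single orbit of $\X(x,x)$. So $M_x^n$ has at most $\kappa_x$ orbits for every $n$. For $n\geq 1$ it has at least $2^{n-1}$ orbits, distinguished by the equalities among the entries. Thus $\kappa_x$ is infinite and $\kappa_x\ge\mu_x$.

Finally, let $M_y$ be infinite and fix $a_0\in M_y$. For $a\in M_y\setminus\{a_0\}$, let $S_a$ be the set of objects in the component of $x$ at which $\name a$ and $\name{a_0}$ are defined and equal. Given $a\ne a'$, apply ($*$) to the names of $(a_0,a,a')$ and to a tuple $(b,b,b')$ with $b\ne b'$. This yields an object in $S_a\setminus S_{a'}$. So $a\mapsto S_a$ is injective, and $|M_y|\le2^{\kappa_x}$.
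\end{proof}

\begin{coro}\leavevmode
\begin{enumerate}
\item If all the models are countable and all the components are infinite, then $(\X,p)$ is openly representing if and only if it is conservative.
\item Let $\kappa$ be infinite, and let $W$ be a non-empty conservative set of models of size at most $\kappa$ each. Every groupoid with at least $|W|$ components, each having at least $\kappa$ objects, can be made an open topological groupoid representing $\T$. In particular, the automorphism groups of its objects may all be trivial.
\end{enumerate}
\end{coro}
\begin{proof}
In (i), the pair is roomy. In (ii), take $p$ constant on each component, with image $W$. The resulting pair is roomy and conservative.
\end{proof}

\section{A worked example: simplicial complexes}\label{sec:undec}

For a finite category $D$, the topos $\sets^D$ classifies the theory $\T_D$ of flat functors on $D^{\rm op}$. This is a coherent theory with finitely many axioms. We now encode fundamental groups in the question whether a finite groupoid can be made to represent such a theory.

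\begin{thm}\label{thm:complex}
From a finite connected simplicial complex $L$ with at least one edge, one can compute a finite groupoid $\X_L$ and a finite category $D$ with the following properties.
\begin{enumerate}
\item The groupoid $\X_L$ admits topologies with which it represents $\T_D$ if and only if $L$ is simply connected.
\item For every $L$, there are a functor $p$ and an indexing for which $(\X_L,p)$, with the logical topologies, is conservative and weakly eliminates parameters.
\end{enumerate}
\end{thm}

Both the topologies and the equivalence in (i) are arbitrary. Most of the construction serves to force any solution to reflect the shape of $L$.

\paragraph{The category.}
Let $S$ be the set of triples $\xi=(\xi_1,\xi_2,\xi_3)$ of vertices such that $\xi_1\ne\xi_2$ and $|\xi|=\{\xi_1,\xi_2,\xi_3\}$ is a simplex. Put $P=S\times\{1,2,3\}$. Give $x=(\xi,i)$ the \emph{label} $\ell x=\xi_i$, and note that every vertex is a label. Let $A=(\mathbb Z/2)^{2|P|^2+1}$.

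The \emph{inner} objects of $D$ are the vertices of $L$. The \emph{outer} objects are a symbol $x^+$ for each $x\in P$, and a symbol $z$. The arrows are as follows.
\begin{enumerate}
\item Between inner objects there are the identities, and one further arrow $e_{ab}\colon a\to b$ for every pair $(a,b)$, including $a=b$. They compose by $e_{bc}e_{ab}=e_{ac}$.
\item From an inner object $a$ there are distinct formal composites $u_xh\colon a\to x^+$, for $x\in P$ and $h\colon a\to\ell x$, and $g_\xi h\colon a\to z$, for $\xi\in S$ and $h\colon a\to\xi_3$.
\item There is one arrow $f_x\colon x^+\to z$ for each $x\in P$.
\item The endomorphisms of each outer object form the group $A$, which acts trivially on the arrows in (ii) and (iii).
\end{enumerate}
The remaining composites are $f_x\circ u_xh=g_xh$, where
\[
g_{(\xi,3)}=g_\xi,\qquad g_{(\xi,i)}=g_\xi e_{\xi_i\xi_3}\quad(i=1,2).
\]
The arrows $g_x$, for $x\in P$, are pairwise distinct because $\xi_1\ne\xi_2$. If $g_x=g_yh$, then $x$ and $y$ have the same triple $\xi$.

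\paragraph{The groupoid.}
The objects of $\X_L$ are the elements of $P$ and the outer objects of $D$. There is exactly one arrow $x\to y$ for $x,y\in P$ with $\ell x=\ell y$. Each outer object has automorphism group $A$. There are no other arrows. So $\X_L$ has as many components as $D$ has objects.

\begin{lem}\label{lem:if}
There are topologies on $\X_L$ and a full functor $q\colon C(\X_L)\to D$ that is surjective on objects. If $L$ is simply connected, $q$ is also faithful.
\end{lem}
\begin{proof}
Give the objects the partial order generated by $(\xi,1)<(\xi,2)<(\xi,3)$ and $x<x^+<z$. Let $q$ act by $\ell$ on $P$ and fix the outer objects. Let it send the arrows within $P$ to identities and be the identity on each copy of $A$. For $x,y\in P$ put
\[
q\spec xy=e_{\ell x,\ell y}\ \ (x<y),\qquad q\spec x{y^+}=u_y\,q\spec xy,\qquad
q\spec{x^+}z=f_x,\qquad q\spec xz=g_x.
\]
These assignments respect the relations of the order. Declare $\alpha\le\alpha'$ if $s\alpha\le s\alpha'$, $t\alpha\le t\alpha'$, and the corresponding square commutes in $D$. Commuting squares can be pasted and inverted, so this makes $\X_L$ a topological groupoid. By construction $q$ is a functor on $C=C(\X_L)$.

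Identify the objects of $P$ with equal labels along the arrows of $\X_L$. By the squares, the generator $\spec xy$ for $x<y$ in $P$ then depends only on $(a,b)=(\ell x,\ell y)$. Call it $\hat e_{ab}$. It is defined exactly when $\{a,b\}$ is a simplex, as the triples of the form $(a,b,b)$ show. We claim that
\begin{equation}\label{eq:edge}
\hat e_{bc}\hat e_{ab}=\hat e_{ac}\qquad\text{whenever }\{a,b,c\}\text{ is a simplex.}
\end{equation}
For $a\ne b$ this is transitivity in the triple $(a,b,c)$. For $a=b$, choose $d\ne a$ such that $\{a,c,d\}$ is a simplex. The cases already proved give
\[
\hat e_{ac}\hat e_{aa}=\hat e_{ac}\hat e_{da}\hat e_{ad}=\hat e_{dc}\hat e_{ad}=\hat e_{ac}.
\]

Non-empty composites of the $\hat e_{ab}$ are edge paths in $L$, and \eqref{eq:edge} lists the defining relations of the edge-path groupoid \cite[\S 3.6]{Sp}. As $L$ is connected, there is such a composite from any vertex $a$ to any vertex $b$, and $q$ sends it to $e_{ab}$. If $L$ is simply connected, all these composites from $a$ to $b$ are equal. So $q$ is full on the objects of $P$, and faithful there if $L$ is simply connected.

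For $w<d$ with $d$ outer and $\gamma$ an automorphism of $d$, we have $1_w\le\gamma$. For an automorphism $\gamma$ of $x^+$, we have $\gamma\le1_z$. Hence, in $C$, the groups $A$ act trivially on arrows between distinct objects. Every arrow of $C$ with an outer target is therefore one of
\[
\gamma\in A,\qquad\spec{x^+}z,\qquad\spec x{x^+}\circ h,\qquad\spec{(\xi,3)}z\circ h,
\]
where $h$ is an arrow between objects of $P$. Their images are $\gamma$, $f_x$, $u_xq(h)$ and $g_\xi q(h)$. So $q$ is full, and it is faithful whenever it is faithful on $P$.
\end{proof}

\begin{lem}\label{lem:onlyif}
If $\Sh(\X_L)\simeq\sets^D$ for some topologies on $\X_L$, then $L$ is simply connected.
\end{lem}
\begin{proof}
Let $\le$ and $C=C(\X_L)$ now refer to the given topologies.

\emph{Step 1: the components correspond to the objects of $D$.}
By Lemma~\ref{lem:finite}, $\sets^C\simeq\sets^D$. Hence $C$ and $D$ have equivalent idempotent completions \cite[\S A1.1]{El}. This gives a full and faithful functor $q$ from $C$ to the completion of $D$, such that each object $d$ of $D$ is a retract of some $q(w)$. In turn, $q(w)$ is a retract of an object of $D$. In $D$ an identity factors only as a composite of automorphisms, so $d\cong q(w)$.

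The objects of $D$ are pairwise non-isomorphic, and are as many as the components of $\X_L$. We may therefore assume that $q\colon C\to D$ is full and faithful and induces a bijection from the components to the objects.

An endomorphism of an outer object $d$ factors through no other object of $D$. So $A$ is generated by the images of those generators of $C$ whose two ends lie in the component over $d$. A component inside $P$ carries at most $2|P|^2$ generators, which is too few to generate $A$. Thus $q$ matches the outer objects of $\X_L$ with those of $D$. After permuting the outer objects of $\X_L$, we may assume that $q$ fixes them. It sends $P$ to inner objects, and the arrows of $\X_L$ within $P$ to identities.

\emph{Step 2: every object other than $z$ is assigned a triple.}
Let $x\in P$. The arrow $f_x$ is the image of a composite of generators visiting only $x^+$ and $z$. Hence $x^+\le z$ and $q\spec{x^+}z=f_x$.

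The arrow $u_x$ is the image of a composite that passes from $P$ to $x^+$ by some generator $\spec w{x^+}$. Thus $u_x=q\spec w{x^+}\circ h$ for an arrow $h$ between inner objects. Writing $q\spec w{x^+}=u_xh'$, we get $h'h=1$, so $h$ and $h'$ are identities. Call this object $w$ by the name $\iota x$. Then $\iota x\le z$ and $q\spec{\iota x}z=f_xu_x=g_x$.

The $g_x$ are distinct, so $\iota\colon P\to P$ is injective and hence bijective. Every object $w\ne z$ therefore satisfies $w\le z$, and its \emph{tag} $q\spec wz$ is $g_x$ or $f_x$ for a unique $x=(\xi,i)$. Distinct objects have distinct tags. Put $\xi(w)=\xi$ and $\nu(w)=\xi_i$. For $w\in P$ we have $\nu(w)=q(w)$, so $\nu$ is constant on components. If $w\le w'\ne z$, then $w\neq z$ and the tag of $w$ factors through the tag of $w'$. It follows that $\xi(w)=\xi(w')$.

\emph{Step 3: the universal cover of $L$ defines a functor $Y\colon C\to\sets$.}
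For $w\ne z$, let $Y(w)$ be the set of vertices of the universal cover over $\nu(w)$. Let $Y(z)$ be the set of pairs consisting of a triple $\xi\in S$ and a lift of the simplex $|\xi|$. The arrows of $\X_L$ act as identities. For $w\le w'\ne z$, the generator $\spec w{w'}$ acts by lifting the possibly degenerate edge from $\nu(w)$ to $\nu(w')$. For $w\neq z$, the generator $\spec wz$ sends a vertex to the pair formed by $\xi(w)$ and the lift of $|\xi(w)|$ containing that vertex.

The relations of the preorder hold, since by Step 2 comparable objects other than $z$ share one triple, so the lifting takes place inside one simplex. Consider a square $\alpha\le\alpha'$. If neither arrow is at $z$, both sides lift the same edge. If both are at $z$, both sides are identities. In the remaining case $\alpha'$ is at $z$ and $\alpha$ is not. Applying $q$ to the square shows that $s\alpha$ and $t\alpha$ have the same tag. So $s\alpha=t\alpha$, and both sides act as $\spec{s\alpha}z$.

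\emph{Step 4: conclusion.}
The functor $q$ is an equivalence, and $Y$ sends the arrows of $\X_L$ to identities. So we may regard $Y$ as a functor on $D$, with $Y(a)$ the fibre over the vertex $a$.

For an edge $\{a,b\}$, take $\xi=(a,b,b)$, so that $g_{(\xi,1)}=g_{(\xi,3)}e_{ab}$. The maps $Y(g_{(\xi,1)})$ and $Y(g_{(\xi,3)})$ are injective, and send a vertex over $a$, respectively $b$, to the lifted edge containing it. Hence $Y(e_{ab})$ is given by lifting the edge from $a$ to $b$. It follows that lifting any closed edge path of positive length at $a$ gives the same map $Y(e_{aa})$. The path $a,b,a$ shows that this map is the identity. So the fundamental group acts trivially on a fibre of the universal cover, and is itself trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Part (i) follows from Lemmas~\ref{lem:finite}, \ref{lem:if} and \ref{lem:onlyif}.

For (ii), use the topologies and the functor $q$ of Lemma~\ref{lem:if}. As $q$ is full and surjective on objects, restriction along $q$ induces bijections on lattices of subobjects. So the restriction of the universal model satisfies (a) and (b) of Lemma~\ref{lem:universal}. Index its stalks by all local sections. The logical topologies are coarser than the given ones, so they produce no further stable open subsets.
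\end{proof}

\begin{coro}\label{cor:undec}
No algorithm decides, given a finite groupoid $\X$ and a finite category $D$, whether $\X$ can be made a topological groupoid representing $\T_D$. There is such an algorithm if the topological groupoid is required to be open.
\end{coro}
\begin{proof}
By the Adian--Rabin theorem \cite{Ra}, it is undecidable whether a finite presentation defines the trivial group. From a presentation one can compute a finite connected simplicial complex, with at least one edge, having that fundamental group. The first claim follows from Theorem~\ref{thm:complex}.

For the second, there are only finitely many topologies to try. Suppose that $t$ is open. Whenever $t\alpha\le y$, there is some $\alpha'\ge\alpha$ with $t\alpha'=y$, so that $\spec{t\alpha}y\circ\alpha=\alpha'\circ\spec{s\alpha}{s\alpha'}$. Every arrow of $C(\X)$ thus has the form $\alpha\circ\spec x{s\alpha}$, and $C(\X)$ is finite. Its composition table is computable: we can enumerate equalities from the presentation, and inequalities by searching through functors to finite categories. It remains to test whether the finite idempotent completions of $C(\X)$ and $D$ are equivalent.
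\end{proof}

\begin{rem}
None of the three conditions in Theorem~\ref{thm:main}(ii) can be omitted. For monodromy, apply Theorem~\ref{thm:complex} to the boundary of a triangle. For weak elimination, take the trivial group and send its object to the dense linear order $\mathbb Q$. This pair is conservative for the theory of dense linear orders without endpoints and has no monodromy by Proposition~\ref{prop:open}, yet its topos of sheaves is $\sets$. For conservativity, take the empty groupoid and any theory that has a model.
\end{rem}

\end{document}
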